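\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\pp{{\mathfrak p}}
\def\fl#1{\lfloor #1\rfloor}
\def\ce#1{\lceil #1\rceil}

\begin{document}

\title{Diagonal $F$-Regularity of Toric Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the toric rings that are diagonally $F$-regular, answering a
question of Page, Smolkin, and Tucker. They are the ones whose rays form a
unimodular system and whose products of divisorial ideals are integrally
closed. The property is therefore independent of the characteristic, and it can
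be decided by testing a single semigroup for normality. We also show that among
unimodular systems it is defined by finitely many excluded minors.
Consequently there is an absolute constant $n_0$ such that an $n_0$-diagonally
$F$-regular toric ring of any dimension is diagonally $F$-regular. As one
application, the hypersurface $uv=z_1\cdots z_m$ is diagonally $F$-regular
exactly when $m\le5$.
\end{abstract}
\maketitle

\section{Introduction}

A prime $\pp$ of height $h$ in a regular ring containing a field satisfies
$\pp^{(hn)}\subseteq\pp^n$ for all $n$, by theorems of Ein, Lazarsfeld, and Smith
\cite{ELS} and of Hochster and Huneke \cite{HH}. In singular rings this
containment can fail, even for a quadric cone. Carvajal-Rojas and Smolkin
\cite{CS} proved that it survives in the rings they call \emph{diagonally
$F$-regular}. Their definition consists of infinitely many conditions, one for
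the diagonal in each power of the spectrum, and these are hard to check.

The toric case has been studied by several authors. Payne \cite{Pay} and Chou,
Hering, Payne, Tramel, and Whitney \cite{CHPTW} investigated splittings of the
diagonal in $X\times X$, and the latter paper relates them to unimodularity.
Smolkin \cite{Smo} described the maps compatible with that diagonal, and Segre
products of two polynomial rings were shown to be diagonally $F$-regular in
\cite{CS}. The closest work to ours is that of Page, Smolkin, and Tucker
\cite{PST}. They describe the compatible maps for each fixed diagonal and each
fixed power of Frobenius, and they apply this description to Hibi rings. They
leave open the question of which properties make a toric ring diagonally
$F$-regular.

We answer this question by means of a rounding property of lattices
(Section~\ref{sec:lattices}). For each $n$ and in every characteristic, it is
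equivalent to $n$-diagonal $F$-regularity (Section~\ref{sec:frobenius}). The
property passes to minors (Section~\ref{sec:minors}), and it can be verified for
several families, including all unimodular toric rings whose class group has
rank at most two (Section~\ref{sec:families}). One particular obstruction bounds
the branch-width of the underlying matroid. From this we deduce that there are
only finitely many unimodular obstructions, so that a single diagonal decides
the question in all dimensions at once (Section~\ref{sec:finite}). The resulting
characterizations are collected in Theorem~\ref{thm:main}. Our criterion is
effective for any given ring, but our proof does not identify the universal
diagonal or list the obstructions. Two of our examples appear to disagree with
statements in \cite{PST}; see Remark~\ref{rk:pst}.

\section{Decomposable Lattices}\label{sec:lattices}

By a \emph{lattice} we mean a subgroup $L\subseteq\ZZ^E$, where $E$ is a finite
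set. Its real span is $L_\RR$. Inequalities and floors of vectors are taken
coordinatewise, and distances are measured in the maximum norm.

\begin{defn}
The lattice $L$ is \emph{$n$-decomposable} if, whenever
$x_1,\dots,x_n\in L_\RR$ have sum $z\in L$, there exist $y_1,\dots,y_n\in L$ with
$$
  y_i\ge\fl{x_i}\ \text{ for all } i
  \qquad\text{and}\qquad y_1+\dots+y_n=z.
$$
It is \emph{decomposable} if this holds for every $n$.
\end{defn}

For $c\in\ZZ^E$ put $P(c)=\{x\in L_\RR\mid x\ge c\}$. The definition says that
every point of $L$ in a Minkowski sum $P(c_1)+\dots+P(c_n)$ is a sum of points
of $L$, one from each summand.

An $(n+1)$-decomposable lattice is $n$-decomposable: take $x_{n+1}=0$, and add
the resulting $y_{n+1}\ge0$ to $y_n$. It is also clear that $\ZZ^E$ is
decomposable, and that direct sums preserve $n$-decomposability.

Call $B\subseteq E$ a \emph{basis} if the projection $L_\RR\to\RR^B$ is
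bijective. These sets are the bases of a matroid, the \emph{matroid of $L$}. We
say that $L$ is \emph{unimodular} if $L\to\ZZ^B$ is surjective for every basis
$B$. In that case, a point of $L_\RR$ that is integral on some basis lies in
$L$. In particular $\ZZ^E/L$ is torsion-free.

\begin{prop}\label{prop:two}
A lattice is $2$-decomposable if and only if it is unimodular.
\end{prop}
\begin{proof}
Suppose $L$ is $2$-decomposable. Given a basis $B$ and $c\in\ZZ^B$, let
$x\in L_\RR$ project to $c$. Applying the definition to the pair $x,-x$ gives
$y\in L$ with $\fl x\le y\le\ce x$. This $y$ projects to $c$.

Conversely, suppose $L$ is unimodular and $x_1+x_2=z\in L$. The polytope
$\{y\in L_\RR\mid\fl{x_1}\le y\le z-\fl{x_2}\}$ contains $x_1$. Any vertex $y$ is
integral on a basis, so it lies in $L$. Take $y_1=y$ and $y_2=z-y$.
\end{proof}

The second half of this proof is the classical argument of Baum and Trotter
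\cite{BT}. The next lemma is a form of the Shapley--Folkman argument.

\begin{lemma}\label{lemma:vertex}
Let $L$ be unimodular. To prove that $L$ is $n$-decomposable, it suffices to
treat tuples with $x_i\in L+W_i$, where $W_1,\dots,W_n\subseteq L_\RR$ are
linearly independent subspaces, each defined by the vanishing of some
coordinates.
\end{lemma}
\begin{proof}
The tuples in $\prod_iP(\fl{x_i})$ with sum $z$ form a nonempty polytope. Let
$(x'_i)$ be a vertex. Since $\fl{x'_i}\ge\fl{x_i}$, we may replace $(x_i)$ by
$(x'_i)$.

Let $T_i$ be the set of coordinates on which $x'_i$ equals $\fl{x_i}$, and let
$W_i$ consist of the vectors in $L_\RR$ that vanish on $T_i$. If vectors
$w_i\in W_i$ have sum zero, then $(x'_i\pm\varepsilon w_i)$ lies in the polytope
for small $\varepsilon$, so every $w_i$ is zero. Thus the $W_i$ are independent.

Extend a maximal independent subset of $T_i$ to a basis. Unimodularity gives a
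point of $L$ that agrees with $x'_i$ on this subset, and hence on all of $T_i$.
Therefore $x'_i\in L+W_i$.
\end{proof}

\begin{cor}\label{cor:rank}
A $d$-decomposable lattice of rank $d\ge2$ is decomposable.
\end{cor}
\begin{proof}
The lattice is unimodular by Proposition~\ref{prop:two}. At most $d$ of the
spaces in Lemma~\ref{lemma:vertex} are nonzero. Take $y_i=x_i$ when $W_i=0$, and
apply the hypothesis to the remaining $x_i$.
\end{proof}

For fixed $n$ there is a finite test. Write $\beta:\ZZ^E\to\ZZ^E/L$ for the
quotient map. The \emph{$n$th Lawrence semigroup} $\Lambda_n(L)$ is the image of
$(\NN^E)^n$ under
$$
  \lambda(p_1,\dots,p_n)=(\beta(p_1),\dots,\beta(p_n),\,p_1+\dots+p_n).
$$
Its $n|E|$ generators form a higher Lawrence configuration in the sense of
Santos and Sturmfels \cite{SS}.

\begin{prop}\label{prop:lawrence}
Let $n\ge2$. Then $L$ is $n$-decomposable if and only if $\ZZ^E/L$ is
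torsion-free and $\Lambda_n(L)$ is normal.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:two} we may assume $\ZZ^E/L$ is torsion-free. Extend
$\lambda$ to real tuples. An element of the group generated by $\Lambda_n(L)$ is
$\lambda(p)$ for an integer tuple $p$. Its real preimages are the tuples
$(p_i+x_i)$ with $x_i\in L_\RR$ and $\sum x_i=0$. Such a preimage is integral
exactly when all $x_i$ lie in $L$.

Normality thus says that if $0\in\sum_iP(-p_i)$, then $0$ is a sum of points of
$L$ in these polyhedra. This is $n$-decomposability for $z=0$. The general case
follows on translating $x_1$ by $-z$.
\end{proof}

\section{Diagonal $F$-Regularity}\label{sec:frobenius}

Fix a perfect field $k$ of characteristic $p>0$. Let $\sigma\subset\RR^d$ be a
pointed rational cone of dimension $d$, and let $E$ be the set of primitive
generators of its extremal rays. Pairing with these generators embeds the dual
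lattice $\ZZ^d$ in $\ZZ^E$. The image $L$ determines the \emph{toric ring}
$$
  R=k[t^m\mid m\in L,\ m\ge0],
$$
and we call $L$ the \emph{lattice of $R$}. The class group of $R$ is $\ZZ^E/L$.
Unimodularity of $L$ means that any $d$ ray generators have determinant $0$ or
$\pm1$.

Put $S=R^{\otimes n}$, with tensor products over $k$, and let $\mu:S\to R$ be
multiplication.

\begin{defn}[\cite{CS}]
The ring $R$ is \emph{$n$-diagonally $F$-regular} if for every nonzero $f\in R$
there are a power $q$ of $p$, an $R$-linear map $\varphi:R^{1/q}\to R$, and an
$S$-linear map $\Phi:S^{1/q}\to S$ such that
$$
  \varphi(f^{1/q})=1\qquad\text{and}\qquad\mu\circ\Phi=\varphi\circ\mu^{1/q}.
$$
It is \emph{diagonally $F$-regular} if this holds for every $n$.
\end{defn}

The monomials $t^u$ with $0\le u\in\frac1qL$ form a $k$-basis of $R^{1/q}$. For a
tuple $\mathbf u=(u_1,\dots,u_n)$ we write
$t^{\mathbf u}=t^{u_1}\otimes\dots\otimes t^{u_n}$. The monomial maps in the next
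proof are those used in \cite{Pay,Smo,PST}; our task is to eliminate $q$.

\begin{thm}\label{thm:criterion}
A toric ring is $n$-diagonally $F$-regular if and only if its lattice is
$n$-decomposable.
\end{thm}
\begin{proof}
Assume first that $L$ is $n$-decomposable. Fix a bounded set $U$ of
representatives for $L_\RR/L$. As $\mathbf u$ ranges over $U^n$, and $z$ over the
points of $L$ within distance $1$ of $\sum u_i$, only finitely many tuples
$(\fl{u_1},\dots,\fl{u_n},z)$ occur. Sums of polyhedra are closed. Hence there is
an $\varepsilon\in(0,1)$ such that for all $\mathbf u\in U^n$ and $z\in L$,
\begin{equation}\label{eqn:near}
  \Bigl|z-\sum u_i\Bigr|<\varepsilon
  \quad\Longrightarrow\quad z\in\sum P(\fl{u_i}).
\end{equation}

Given $f\ne0$, let $t^a$ be a monomial occurring in $f$. Choose $q$ so large that
$|a|/q<\varepsilon$ and the exponents of $f$ are distinct modulo $qL$. Set
$\varphi(t^u)=t^{u-a/q}$ if $u-a/q\in L$, and $\varphi(t^u)=0$ otherwise. An
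integer greater than $-1$ is nonnegative, so $\varphi$ maps $R^{1/q}$ into $R$.
It is $R$-linear, and $\varphi(f^{1/q})$ is a nonzero scalar.

We define $\Phi$ on one coset of $L^n$ in $(\frac1qL)^n$ at a time. Let
$\mathbf u\in U^n$ represent the coset. If $z=\sum u_i-a/q$ is not in $L$, let
$\Phi$ vanish on the monomials of this coset. If $z\in L$, then (\ref{eqn:near})
and the hypothesis provide $y_i\in L$ with $y_i\ge\fl{u_i}$ and $\sum y_i=z$. On
this coset let $\Phi$ be multiplication by $t^{\mathbf y-\mathbf u}$.

All coordinates of $\mathbf y-\mathbf u$ exceed $-1$, so $\Phi$ takes values in
$S$, and it is $S$-linear. Since $\sum(y_i-u_i)=-a/q$, we have
$\mu\Phi=\varphi\mu^{1/q}$. Dividing both maps by the scalar $\varphi(f^{1/q})$
finishes this direction.

Now assume that $R$ is $n$-diagonally $F$-regular. Choose $C$ so that every point
of $L_\RR$ is within distance $C$ of $L$. Since $\sigma$ is pointed, some
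$w\in L$ has all coordinates at least $C$. Put $a=2nw$, and take $q,\varphi,\Phi$
as in the definition for $f=t^a$.

Let $x_1,\dots,x_n\in L_\RR$ have sum $z\in L$. After translating by elements of
$L$ we may assume $x_i\ge0$. Pick $m_i\in L$ within distance $C$ of $qx_i$, and
set $u_i=(m_i+w)/q$. Then $x_i\le u_i\le x_i+2w/q$, so $z+a/q-\sum u_i$ is a
nonnegative element of $\frac1qL$. Adding it to $u_1$, we arrange that
$$
  u_i\ge x_i\qquad\text{and}\qquad\sum u_i=z+a/q.
$$
Therefore $\mu\Phi(t^{\mathbf u})=\varphi(t^zf^{1/q})=t^z$. Some monomial
$t^{\mathbf y}$ with $\sum y_i=z$ must then occur in $\Phi(t^{\mathbf u})$.

It remains to check that $y_i\ge\fl{u_i}$. Fix $i$ and $e\in E$. Because $e$ is
primitive and spans an extremal ray, there is an $m\in L$ with
$m(e)=-\fl{u_i(e)}$ whose other coordinates are nonnegative. Multiplying the
$i$th factor of $t^{\mathbf u}$ by $t^m$ gives an element of $S^{1/q}$. The map
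$\Phi$ stays linear when monomials are inverted, so the same multiplication
takes $\Phi(t^{\mathbf u})$ into $S$. Hence $y_i(e)+m(e)\ge0$.
\end{proof}

\begin{cor}
A toric ring is $2$-diagonally $F$-regular if and only if its lattice is
unimodular.
\end{cor}

\section{Minors}\label{sec:minors}

For $e\in E$, the \emph{deletion} $L\setminus e$ is the projection of $L$ to
$\ZZ^{E\setminus e}$. The \emph{contraction} $L/e$ is the projection of
$\{x\in L\mid x(e)=0\}$. A \emph{minor} of $L$ is a lattice obtained by repeating
these operations and relabeling coordinates. Coordinates may not be negated. On
matroids, the two operations induce the usual deletion and contraction.

\begin{prop}\label{prop:minor}
Every minor of an $n$-decomposable lattice is $n$-decomposable.
\end{prop}
\begin{proof}
For a contraction, regard the $x_i$ as points of $L_\RR$ with $x_i(e)=0$. The
integers $y_i(e)$ are nonnegative and sum to zero, so they all vanish.

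For a deletion, lift $z$ to $L$ and lift $x_2,\dots,x_n$ to $L_\RR$. The lift of
$z$ minus the other lifts is a lift of $x_1$. Decompose in $L$ and project.
\end{proof}

A directed graph $D$ with arc set $E$ has a unimodular lattice $L(D)$. It
consists of the vectors $(g(\text{head of }e)-g(\text{tail of }e))_{e\in E}$ for
integer functions $g$ on the vertices. Its matroid is the cycle matroid of $D$,
and its minors come from deleting and contracting arcs. The \emph{Hibi ring} of a
poset is the toric ring with lattice $L(D)$, where $D$ is the Hasse diagram of
the poset with a least and a greatest element adjoined.

\begin{example}\label{ex:six}
Let
$$
  \Theta_m=\{(a,b)\in\ZZ^m\times\ZZ^m\mid a_j-b_j\text{ is independent of }j\}.
$$
For $m\ge2$ this is the lattice of $k[u,v,z_1,\dots,z_m]/(uv-z_1\cdots z_m)$. We
claim that $\Theta_6$ is not $4$-decomposable.

Let $j$ range over the six pairs in $\{1,2,3,4\}$. Define $x_i$ by
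$(a_j,b_j)=(\frac12,0)$ if $i\in j$, and $(a_j,b_j)=(1,\frac12)$ if $i\notin j$.
The sum $z$ has $(a_j,b_j)=(3,1)$ for all $j$.

Suppose the $y_i$ exist, and let $s_i\in\ZZ$ be the common difference $a_j-b_j$ in
$y_i$. The coordinate $a_j$ of $y_i$ is at least $s_i$ if $i\in j$, and at least
$1$ otherwise. Summing over $i$ shows that any two of the $s_i$ add up to at most
$1$. All four add up to $2$, so any two add up to exactly $1$. This forces
$s_i=\frac12$, a contradiction.
\end{example}

Call a path in a directed graph \emph{mixed} if it traverses at least one arc
forwards and at least one backwards.

\begin{cor}\label{cor:six}
If two vertices of $D$ are joined by six internally disjoint mixed paths, then
$\Theta_6$ is a minor of $L(D)$. Hence $L(D)$ is not $4$-decomposable.
\end{cor}
\begin{proof}
Delete the arcs that are not on the paths. In each path, contract every arc
except for one forward arc and one backward arc.
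\end{proof}

\section{Diagonally $F$-regular families}\label{sec:families}

We show next that six is the threshold in Example~\ref{ex:six}. Let $s\in\RR^n$
have integer sum, and write $s(A)=\sum_{i\in A}s_i$. A \emph{rounding} of $s$ is an
integer vector $s'$ with the same sum and with $\fl s\le s'\le\ce s$. It
\emph{respects} a subset $A\subseteq\{1,\dots,n\}$ if $s'(A)\le\ce{s(A)}$. When
$n\le3$, every rounding respects every $A$, since $A$ or its complement has at
most one element.

\begin{lemma}\label{lemma:path}
Let $x_1,\dots,x_n\in\RR^E$ have integral sum $z$. Fix signs $\epsilon_e=\pm1$, and
put $s_i=\sum_e\epsilon_ex_i(e)$. Then there is a set $A$ with the following
property. For each rounding $s'$ of $s$ that respects $A$, there are
$y_i\in\ZZ^E$ with $y_i\ge\fl{x_i}$, $\sum y_i=z$, and
$\sum_e\epsilon_ey_i(e)=s'_i$.
\end{lemma}
\begin{proof}
After subtracting floors we may assume $\fl{x_i}=0$. Let $a_i$ and $b_i$ be the
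sums of the coordinates of $x_i$ with sign $+1$ and $-1$, so that $s_i=a_i-b_i$.
Take $A=\{i\mid s_i>0\}$. If $s'$ respects $A$, then
$$
  \sum_i\max(s'_i,0)=s'(A)\le\ce{s(A)}\le\sum_ia_i,
$$
because the last sum is an integer. We can therefore choose integers
$a'_i\ge\max(s'_i,0)$ with $\sum a'_i=\sum a_i$. The integers $b'_i=a'_i-s'_i$ are
nonnegative, and $\sum b'_i=\sum b_i$.

A nonnegative integer matrix with prescribed nonnegative integer row and column
sums exists whenever the two totals agree. Apply this to the coordinates of each
sign, with row sums $a'_i$ or $b'_i$ and column sums $z(e)$.
\end{proof}

\begin{lemma}\label{lemma:five}
Given five sets $A_1,\dots,A_5$, some rounding of $s$ respects all of them.
\end{lemma}
\begin{proof}
Subtracting floors and discarding integer coordinates, assume $0<s_i<1$. It is
enough to find a zero--one point with coordinate sum at least $\sum s_i$ in the
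polytope
$$
  \{g\in[0,1]^n\mid g(A_j)\le\ce{s(A_j)}\text{ for all }j\},
$$
since surplus ones can be changed to zeros.

Let $g$ be a vertex with maximal coordinate sum. The set $F$ of its nonintegral
coordinates has at most five elements. Put $r=\fl{g(F)}$, and replace each $A_j$
by $A_j\cap F$. We need an $r$-element subset $T\subseteq F$ with
$$
  |T\cap A_j|\le\ce{g(A_j)}\qquad\text{for all }j.
$$
If $r\le1$, any $T$ will do. The same holds if $r=|F|-1$, for then every proper
subset $T'$ of $F$ has $g(T')>|T'|-1$. Two cases remain. In each, suppose that
every $T$ fails.

If $r=2$, then each pair in $F$ lies in some $A_j$ with $g(A_j)\le1\le g(F)/2$.

If $r=3$ and $|F|=5$, put $h=1-g$ on $F$, so that $h(F)\le2$. Failure of $T$ at
$A_j$ gives $h(A_j)\ge1+|A_j\setminus T|$. If $A_j\setminus T$ were nonempty, this
would force $A_j=F$ and then $h(F)\ge3$. So the pair $F\setminus T$ lies in
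$F\setminus A_j$, and $h(F\setminus A_j)\le h(F)-1\le h(F)/2$.

In both cases $F$ carries positive weights with some total $W$, and its pairs are
covered by at most five sets of weight at most $W/2$. The sets containing a given
element cover $F$. There must be at least three of them, since two overlapping
sets have union of weight less than $W$. Adding up the weights of the sets gives
$3W\le5W/2$, which is false.
\end{proof}

Given a partition $E=E_1\sqcup\dots\sqcup E_m$, with empty parts allowed, and
signs $\epsilon_e$, consider the integer vectors $x$ for which the $m$ sums
$\sum_{e\in E_j}\epsilon_ex(e)$ coincide. We call this a \emph{theta lattice with
$m$ branches}.

\begin{thm}\label{thm:theta}
Every theta lattice is $3$-decomposable. A theta lattice with at most five
branches is decomposable.
\end{thm}
\begin{proof}
Let $s_i$ be the common signed sum of $x_i$. Lemma~\ref{lemma:path} attaches a set
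$A_j$ to each branch, and any rounding of $s$ that respects all the $A_j$ yields
the required $y_i$. Such a rounding exists if $n\le3$, and by
Lemma~\ref{lemma:five} it exists if $m\le5$.
\end{proof}

\begin{cor}\label{cor:hypersurface}
The ring $k[u,v,z_1,\dots,z_m]/(uv-z_1\cdots z_m)$ is diagonally $F$-regular if
$m\le5$. If $m\ge6$, it is $3$-diagonally but not $4$-diagonally $F$-regular.
\end{cor}
\begin{proof}
For $m=1$ the ring is a polynomial ring. Otherwise its lattice is the theta
lattice $\Theta_m$, which has $\Theta_6$ as a minor when $m\ge6$. Apply
Theorems~\ref{thm:criterion} and~\ref{thm:theta}, Proposition~\ref{prop:minor},
and Example~\ref{ex:six}.
\end{proof}

\begin{cor}\label{cor:class}
A toric ring whose class group has rank at most two is diagonally $F$-regular if
and only if its lattice is unimodular.
\end{cor}
\begin{proof}
Only sufficiency needs proof. Let $\beta_e\in\ZZ^E/L$ be the class of the $e$th
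unit vector. A maximal independent family of these classes is indexed by the
complement of a basis, so by unimodularity it generates $\ZZ^E/L$.

In rank two, choose such a family as coordinates. Each nonzero $\beta_e$ is then
$(1,0)$, $(0,1)$, $(1,1)$, or $(1,-1)$ up to sign, and the last two cannot both
occur. So up to sign the nonzero $\beta_e$ are among three vectors whose only
linear relation, up to scale, is that their sum is zero. It follows that $L$ is
the direct sum of a theta lattice with three branches and a copy of $\ZZ$ for
each $e$ with $\beta_e=0$.

In rank one the same holds with two branches, one of them empty. In rank zero
$L=\ZZ^E$.
\end{proof}

The next family has class groups of every rank. The proof uses the reduction of
certain multicommodity flow problems to a single commodity, as in \cite{Eva,ST}.

\begin{prop}\label{prop:outer}
If the connected directed graph $D$ is outerplanar, then $L(D)$ is decomposable.
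\end{prop}
\begin{proof}
Draw $D$ with every vertex on the unbounded face, and call the arcs on that face
outer. An integer vector lies in $L(D)$ exactly when its signed sum,
counterclockwise around each bounded face, is zero. Impose these equations on
each $y_i$. For outer arcs $e$ only, also impose $\sum_iy_i(e)=z(e)$.

After some of the latter equations are negated, every unknown has at most one
coefficient $1$, at most one coefficient $-1$, and no other nonzero coefficient.
The system is thus totally unimodular. It has the real solution $(x_i)$, so it
has an integer solution with $y_i\ge\fl{x_i}$. Finally, $\sum y_i-z$ lies in $L(D)$
and vanishes on the outer arcs. These arcs connect all the vertices, so
$\sum y_i=z$.
\end{proof}

By \cite[Theorem~4.1]{CS}, every prime $\pp$ of height $h$ in a diagonally
$F$-regular ring satisfies $\pp^{(hn)}\subseteq\pp^n$ for all $n$. This now
applies to the unimodular rings of Corollary~\ref{cor:class}, to the
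hypersurfaces above with $m\le5$, and to the toric rings arising from
Proposition~\ref{prop:outer}.

A second obstruction already appears on four vertices.

\begin{prop}\label{prop:four}
Let $D$ be a directed graph on $\{1,2,3,4\}$ with no loops or repeated arcs.
If all twelve arcs are present, then $L(D)$ is not $3$-decomposable. Otherwise
$L(D)$ is decomposable.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:minor} and symmetry, we may assume that all arcs are
present except possibly $2\to1$. Regard points of $L_\RR$ as functions on the
vertices modulo constants, and put
$$
  h_1=(0,1,\tfrac12,\tfrac12),\qquad
  h_2=(0,-\tfrac12,0,-\tfrac12),\qquad
  h_3=(0,-\tfrac12,-\tfrac12,0).
$$
These have sum zero. Modulo $L$ they are half of the indicator functions of
$\{3,4\}$, $\{2,4\}$, and $\{2,3\}$.

Suppose $2\to1$ is present, and take $x_i=-h_i$. Any two values of $y_i-x_i$ must
differ by less than $1$. Thus $y_i-x_i$ is plus or minus half of the corresponding
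indicator function. The three indicator functions are independent modulo
constants, so $\sum y_i\ne\sum x_i$.

Suppose $2\to1$ is absent, and apply Lemma~\ref{lemma:vertex}. Normalize functions
to vanish at vertex $1$, so that $L=\ZZ^3$. A line among the $W_i$ is spanned by a
zero--one vector, and a plane has an equation $g(a)=g(b)$. If
$\bigoplus(W_i\cap L)$ is saturated in $L$, then $\sum x_i\in L$ forces every $x_i$
to lie in $L$, and we are done.

Saturation is clear when at most one $W_i$ is nonzero. It holds for a plane and a
line, since $g(a)-g(b)$ is $\pm1$ on the generator of the line. It also holds for
two or three lines, unless these are spanned by $(0,1,1)$, $(1,0,1)$, and
$(1,1,0)$, which generate a subgroup of index two.

In that last case we may renumber so that $x_i+h_i\in L$ for $i\le3$, and
$x_i\in L$ for $i>3$. Along every arc of $D$, each $h_i$ drops by at most
$\frac12$. So we can take $y_i=x_i+h_i$ for $i\le3$, and $y_i=x_i$ otherwise.
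\end{proof}

\begin{example}\label{ex:bowtie}
Consider the poset on $\{a,b,c,d\}$ in which each of $a,b$ is below each of $c,d$.
Its Hibi ring is $3$-diagonally $F$-regular. Its graph consists of four arcs, a
path from $a$ to $b$ through the least element, and a path from $c$ to $d$ through
the greatest element.

Given $x_1,x_2,x_3$, replace each of the two paths by a pair of opposite arcs and
apply Proposition~\ref{prop:four}. The opposite arcs ensure that the three new
differences between $a$ and $b$ form a rounding of the old ones, and likewise for
$c$ and $d$. As $n=3$, these roundings respect every set. Lemma~\ref{lemma:path}
extends the solution over both paths.
\end{example}

\begin{example}\label{ex:chain}
Consider the poset generated by the relations $c_1<\dots<c_6$, together with
$a<a_j<c_j$ and $b<b_j<c_j$ for $j=1,\dots,6$. The six paths $a,a_j,c_j,b_j,b$ in
its Hasse diagram are mixed and internally disjoint. By Corollary~\ref{cor:six},
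its Hibi ring is not $4$-diagonally $F$-regular.
\end{example}

\begin{remark}\label{rk:pst}
Theorem~A of the preprint \cite{PST} asserts that a Hibi ring is diagonally
$F$-regular if the top nodes of its poset are completely ordered. Theorem~C there
asserts that a four-element poset with incomparable top nodes gives a ring that
is not $3$-diagonally $F$-regular. Taking a top node to be an element that covers
at least two others, Example~\ref{ex:chain} contradicts the first assertion and
Example~\ref{ex:bowtie} contradicts the second. None of our proofs depends on
\cite{PST}.
\end{remark}

\section{Finiteness of obstructions}\label{sec:finite}

We now come to the main theorem. An \emph{obstruction} is a unimodular lattice
that is not decomposable, although all of its proper minors are. We identify
lattices that differ by a relabeling of coordinates.

\begin{thm}\label{thm:main}
There are only finitely many obstructions. Moreover, there is an absolute
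constant $n_0$ such that the following are equivalent for every toric ring $R$ of
dimension $d\ge2$, with lattice $L$, over any perfect field of positive
characteristic.
\begin{enumerate}
\item $R$ is diagonally $F$-regular.
\item $R$ is $d$-diagonally $F$-regular.
\item $R$ is $n_0$-diagonally $F$-regular.
\item $L$ is unimodular, and every product of divisorial ideals of $R$ is
integrally closed.
\item The class group of $R$ is torsion-free, and $\Lambda_d(L)$ is normal.
\item $L$ is unimodular, and no minor of $L$ is an obstruction.
\end{enumerate}
\end{thm}

The finiteness rests on two results from structural matroid theory. To state
them, consider the trees of maximum degree three whose leaves are the elements of
$E$. Each edge of such a tree splits $E$ into two sets $X$ and $Y$. For a matroid
with rank function $r$, the \emph{branch-width} is the minimum over these trees of
the largest value of $r(X)+r(Y)-r(E)+1$. The \emph{rank-width} of a skew-symmetric
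$E\times E$ matrix is defined in the same way, using the rank of the $X\times Y$
submatrix.

\begin{thm}[Geelen, Gerards, and Whittle \cite{GGW}]\label{thm:grid}
Fix a finite field and a planar graph $H$. The matroids that are representable
over this field and do not have the cycle matroid of $H$ as a minor have bounded
branch-width.
\end{thm}

\begin{thm}[Oum \cite{Oum}]\label{thm:oum}
Let $M_1,M_2,\dots$ be skew-symmetric matrices of bounded rank-width over a fixed
finite field. Then there are $i<j$ such that, up to a simultaneous relabeling of
rows and columns, $M_i$ is a principal submatrix of the Schur complement of a
nonsingular (possibly empty) principal submatrix of $M_j$.
\end{thm}

We also need some standard facts about regular matroids \cite{Oxl}. If $L$ is
unimodular and $B$ is a basis, then $L=\{(x,xA)\mid x\in\ZZ^B\}$ for a totally
unimodular matrix $A$, with rows indexed by $B$ and columns by $E\setminus B$. The
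reduction of $[I\ A]$ modulo $3$ represents the matroid of $L$. By Camion's
uniqueness theorem for totally unimodular signings \cite{Cam}, that matroid
determines $L$ up to negating coordinates. The orthogonal lattice $L^\perp$ is
described in the same way by $-A^T$, and passing to $L^\perp$ exchanges deletion
with contraction.

Decomposability depends on signs, which the matroid forgets. The next lemma deals
with this.

\begin{lemma}\label{lemma:width}
The matroids of the unimodular lattices without a $\Theta_6$ minor have bounded
branch-width.
\end{lemma}
\begin{proof}
Take the graph with edges $sa,sb,ab,at,bt$, and glue six copies of it along the
vertices $s$ and $t$. The result $H$ is planar.

In any orientation, each copy contains a mixed path from $s$ to $t$. To see this,
suppose that none of the paths $sat$, $sabt$, $sbt$ is mixed. After reversing all
arcs if necessary, we have $s\to a\to b\to t$, $a\to t$, and $s\to b$. Then $sbat$
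is mixed.

Suppose the matroid of a unimodular lattice $L$ has the cycle matroid of $H$ as a
minor. The corresponding minor of $L$ is unimodular, by
Propositions~\ref{prop:two} and~\ref{prop:minor}. It therefore equals $L(D)$ for
some orientation $D$ of $H$. By Corollary~\ref{cor:six}, $L$ has a $\Theta_6$
minor. Now apply Theorem~\ref{thm:grid}.
\end{proof}

\begin{prop}\label{prop:finite}
There are only finitely many obstructions.
\end{prop}
\begin{proof}
Suppose $L_1,L_2,\dots$ are distinct obstructions, none of them equal to
$\Theta_6$. By Example~\ref{ex:six}, none has a $\Theta_6$ minor. Describe $L_i$ by
a totally unimodular matrix $A_i$, and set
$$
  M_i=\begin{pmatrix}0&A_i\\-A_i^T&0\end{pmatrix}\qquad\text{over }\FF_3.
$$
For a partition of the ground set $E$ into $X$ and $Y$, the $X\times Y$ submatrix
of $M_i$ has rank $r(X)+r(Y)-r(E)$. Thus the $M_i$ have bounded rank-width, by
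Lemma~\ref{lemma:width}. The bipartite graph of nonzero entries of $A_i$ is
connected, since otherwise $L_i$ would be a direct sum of two proper minors and
hence decomposable.

A nonsingular principal submatrix of $M_j$ comes from a square submatrix of $A_j$
with determinant $\pm1$. Its Schur complement is the block matrix built in the
same way from the Schur complement in $A_j$. The latter describes the minor of
$L_j$ obtained by contracting the columns of the square submatrix and deleting its
rows. Removing a further row is a contraction, and removing a further column is a
deletion.

Theorem~\ref{thm:oum} therefore gives $i<j$ such that $M_i$ is a relabeling of the
block matrix of a minor of $L_j$. By connectedness, the relabeling either
preserves the two blocks of indices or interchanges them. A totally unimodular
matrix is determined by its reduction modulo $3$. Hence $L_i$ or $L_i^\perp$ is a
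minor of $L_j$. The first is impossible for distinct obstructions, so $L_i^\perp$
is a minor of $L_j$.

This argument applies to every infinite subsequence. By Ramsey's theorem there
are $i<j<l$ such that $L_i^\perp$ is a minor of $L_j$ and $L_j^\perp$ is a minor of
$L_l$. Then $L_i$ is a minor of $L_j^\perp$, and so of $L_l$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:finite}. It allows us to choose
$n_0\ge2$ so that no obstruction is $n_0$-decomposable.

By Theorem~\ref{thm:criterion}, condition (1) says that $L$ is decomposable. This
is equivalent to (2) by Corollary~\ref{cor:rank}, and (2) is equivalent to (5) by
Proposition~\ref{prop:lawrence}. Clearly (1) implies (3).
Propositions~\ref{prop:two} and~\ref{prop:minor} show that (3) implies (6). If a
unimodular lattice is not decomposable, then a smallest minor that is not
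decomposable is an obstruction. So (6) implies (1).

For the equivalence with (4), we may assume $L$ is unimodular. Up to
multiplication by an element of the fraction field, every divisorial ideal is the
span $I(c)$ of the monomials with exponents in $L\cap P(c)$, for some $c\in\ZZ^E$.
Such multiplications do not affect integral closedness, because $R$ is normal.

The vertices of $P(c)$ lie in $L$, so $P(c)$ is the Newton polyhedron of $I(c)$.
The integral closure of $I(c_1)\cdots I(c_n)$ is therefore spanned by the
monomials with exponents in $L\cap\sum P(c_i)$. The product itself is spanned by
those with exponents in $\sum(L\cap P(c_i))$. These two sets agree for all $n$ and
all $c_i$ exactly when $L$ is decomposable.
\end{proof}

\section{Open problems}

Condition (5) of Theorem~\ref{thm:main} decides diagonal $F$-regularity for any
given toric ring. Conditions (3) and (6) are less explicit, because
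Theorem~\ref{thm:oum} gives no bound on the size of an obstruction. This leaves
the first two of the following questions.
\begin{enumerate}
\item What is the least possible value of $n_0$?
\item What are the obstructions?
\item Does $\pp^{(hn)}\subseteq\pp^n$ hold for all $n$, and all primes $\pp$ of
height $h$, in every toric ring with unimodular lattice?
\end{enumerate}

Corollary~\ref{cor:hypersurface} shows that $n_0\ge4$. Example~\ref{ex:six} and
Proposition~\ref{prop:four} give two different sources of obstructions: the second
already fails for $n=3$, while every minor of the first is $3$-decomposable.

For question~3, Theorem~\ref{thm:main} describes exactly the toric rings to which
\cite[Theorem~4.1]{CS} applies. A natural test case beyond them is the
hypersurface $uv=z_1\cdots z_6$ with $n=4$.

Finally, one can ask whether a single diagonal suffices outside the toric
setting, at least if the choice of diagonal may depend on the dimension.

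\end{document}
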